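\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cluster repulsion via a single cutset]{A note on supercritical percolation on $\Z^d$:\\ cluster repulsion via a single cutset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pete's exponential cluster repulsion theorem: for every $p>p_c(\Z^d)$, the origin lies in a finite cluster with at least $m$ vertices and at least $t$ edges to the infinite cluster with probability at most $\exp(-c\max\{m^{1-1/d},t\})$. We thicken the finite cluster, delete the infinite cluster from it, and observe that the whole boundary of the resulting set lies in bad cells of the usual renormalization. By a parity argument, one connected set of these cells separates the two clusters, and a Peierls bound gives the decay in $m$ and in $t$ together. We also include a quick derivation of the anchored $d$-dimensional isoperimetric inequality for the infinite cluster.
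\end{abstract}

\maketitle

\section{Introduction and results}\label{s.intro}

How much of the geometry of a lattice is left in its infinite percolation cluster? For the isoperimetric profile, which controls the heat kernel and the mixing time of random walk, Pete \cite{Pete} reduced this question to a fact about finite clusters: they are very unlikely to be adjacent to the infinite cluster at many places. This note gives a simpler proof of that fact.

Consider Bernoulli$(p)$ bond percolation on $\Z^d$, with $d\geq 2$ and $p>p_c(\Z^d)$. Almost surely there is exactly one infinite cluster $\Cl_\infty$; see \cite{Grimm} for this and other background. Write $\Cl_o$ for the cluster of the origin $o$. When $\Cl_o$ is finite, an edge of $\Z^d$ with one endpoint in $\Cl_o$ and the other in $\Cl_\infty$ is a {\bf touching edge}, and $\tau=\tau(\Cl_o,\Cl_\infty)$ is the number of these edges. The {\bf edge boundary} $\partial W$ of $W\subset\Z^d$ consists of the lattice edges with exactly one endpoint in $W$. Paths are lattice paths, and need not be open unless we say so.

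\begin{theorem}[Pete \cite{Pete}]\label{t.repulsion}
Let $d\geq 2$ and $p>p_c(\Z^d)$. There is $c_1=c_1(d,p)>0$ such that, for all $m,t\geq 0$,
\[
\Pr_p\bigl(m\leq|\Cl_o|<\infty,\ \tau(\Cl_o,\Cl_\infty)\geq t\bigr)\leq\exp\bigl(-c_1\max\{m^{1-1/d},t\}\bigr).
\]
\end{theorem}

The case $t=0$ is the theorem of Kesten and Zhang \cite{KZh}, valid for all $p>p_c$ by \cite{GrM}. We do not assume it. The earlier proofs of Theorem~\ref{t.repulsion} start, as Kesten and Zhang do, from the outer boundary of a coarse-grained copy of $\Cl_o$, which is a connected set of bad blocks. Touching edges may lie far inside this boundary, and the work consists in linking them to it through bad blocks. Pete adds the blocks in which $\Cl_\infty$ penetrates the enclosed region, removes those that are not known to be bad, and shows that the holes can be patched by their own boundaries. Georgakopoulos and Panagiotis \cite[Section 3.5]{GP} take the entire bad component of the outer boundary. By rerouting open paths through the good blocks around this component, they find in or next to it a cutset of closed edges, whose size bounds $\tau$. Martineau and Panagiotis \cite{MP} develop this approach on transitive graphs of polynomial growth, and extend the theorem to them.

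We avoid the linking step by separating $\Cl_o$ from $\Cl_\infty$, rather than from infinity, and by doing so in the original lattice. A touching edge is a path of length one between the two clusters, so {\it every} set that separates them meets all the touching edges. Tile $\Z^d$ by large cubic cells, and put
\begin{equation}\label{e.W}
W:=\bigl(\text{the union of the cells that meet }\Cl_o\bigr)\setminus\Cl_\infty .
\end{equation}
It takes a few lines to see that $\partial W$ runs only through bad cells, and a few more to see that one connected piece of it already separates the clusters. There are no holes to patch and no paths to reroute, and we do not need to quote a theorem on the connectivity of boundaries.

The choice (\ref{e.W}) and its use in Lemma~\ref{l.cut} are the contribution of this note. Thickening the cluster and finishing with a Peierls bound go back to \cite{KZh}. Bounding $\tau$ by the size of a cutset appears in \cite{GP}. The parity argument is Tim\'ar's proof \cite{Tim07,Tim13} that minimal cutsets are connected, adapted to our setting. Like the earlier proofs, ours takes from static renormalization the fact that a large box is unlikely to contain two large clusters; we do not need the crossing properties that they also use.

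Theorem~\ref{t.repulsion} was designed for the following application. Regard $\Cl_\infty$ as a graph with the open edges. For a finite connected subgraph $S$ of it, the {\bf closure} $\overline S$ is $S$ together with the finite components of $\Cl_\infty\setminus S$, and the {\bf frontier} $\partial^+S$ is the set of open edges from $\overline S$ to $\Cl_\infty\setminus\overline S$.

\begin{theorem}[Pete \cite{Pete}]\label{t.iso}
Let $d\geq 2$ and $p>p_c(\Z^d)$. There are $\alpha,c_2>0$, depending only on $d$ and $p$, such that, for all $M\geq 1$,
\[
\Pr_p\bigl(\exists\, S\text{ connected}:\ o\in S\subset\Cl_\infty,\ M\leq|S|<\infty,\ |\partial^+S|\leq\alpha|S|^{1-1/d}\bigr)\leq\exp\bigl(-c_2M^{1-1/d}\bigr).
\]
\end{theorem}

We derive this by the edge-closing argument of \cite{Pete}, with a generating function in place of the case analysis there. Consequences for random walk can be found in \cite{Pete}.

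On arbitrary infinite transitive graphs, the analogue of the Kesten--Zhang bound was recently proved in \cite{DERST}, and an analogue of Theorem~\ref{t.iso} in \cite{DLRSV}. Hutchcroft \cite{Hut} has a repulsion inequality for all graphs, in which the two clusters are taken at different values of $p$. These papers do not give the decay in $t$ of Theorem~\ref{t.repulsion}.
\medskip

\noindent{\bf Organization of paper.} Theorem~\ref{t.repulsion} is proved in Section~\ref{s.repulsion}, and Theorem~\ref{t.iso} in Section~\ref{s.iso}.
\medskip

\noindent{\bf An open problem.} Pete asked whether exponential repulsion holds on every transitive graph, and this is reported as open in \cite{DLRSV}. Our proof does not settle it, since it relies on renormalization and on the fact that short cycles generate all cycles.

\section{Proof of the cluster repulsion bound}\label{s.repulsion}

We use two standard results. Diameters are measured in the norm $\|\cdot\|_\infty$.

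\begin{itemize}
\item[\bf(a)] {\it For $d\geq 2$ and $p>p_c(\Z^d)$, the probability that the open subgraph of $[-n,n]^d$ has two components of diameter at least $n/3$ tends to $0$ as $n\to\infty$.} This is part of the good block estimate of static renormalization; see \cite[Section 7.4]{Grimm} or \cite{Pisz,PP}.
\item[\bf(b)] {\it If $A\subset\Z^d$ is finite and $\pi_i$ is the projection along the $i$th axis, then $|A|^{d-1}\leq\prod_{i=1}^d|\pi_i(A)|$.} This is the Loomis--Whitney inequality \cite{LW}.
\end{itemize}

Let $N$ be an odd integer, to be chosen later. For $x\in\Z^d$, define the {\bf cell} $Q_x$ and the {\bf block} $B_x$ by
\[
Q_x:=\{v\in\Z^d:\|v-Nx\|_\infty<N/2\},\qquad B_x:=\{v\in\Z^d:\|v-Nx\|_\infty<5N/2\}.
\]
The cells partition $\Z^d$. We call $Q_x$ and $Q_y$ {\bf adjacent} if $\|x-y\|_\infty=1$, and connectedness of a set of cells refers to this relation. A {\bf long component} of $B_x$ is a component of the open subgraph of $B_x$ with diameter at least $N$. The cell $Q_x$ is {\bf good} if $B_x$ has exactly one long component and this component meets $Q_x$. Otherwise it is {\bf bad}.

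A cluster is {\bf large} if it has more than $(5N)^d$ vertices, so that no block contains it. The vertices of $Q_x$ and of its adjacent cells are at distance at least $N$ from the faces of $B_x$. Following an open path until it reaches a face, we get:
\begin{equation}\label{e.long}
\parbox{0.82\textwidth}{\it If a vertex of a large cluster lies in $Q_x$ or in a cell adjacent to $Q_x$, then it belongs to a long component of $B_x$.}
\end{equation}
In particular, $Q_x$ can be bad only if it misses $\Cl_\infty$ or $B_x$ has two long components. The first probability tends to $0$ as $N\to\infty$ because $\Cl_\infty\neq\emptyset$ a.s., and the second does by (a). Hence
\begin{equation}\label{e.eps}
\eps_N:=\Pr_p(Q_x\text{ is bad})\longrightarrow 0\qquad\text{as }N\to\infty .
\end{equation}

\begin{lemma}\label{l.cut}
If $\Cl_o$ is finite and large, then there is a finite connected set $\Sigma$ of bad cells such that every path from $\Cl_o$ to $\Cl_\infty$ visits a cell of $\Sigma$.
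\end{lemma}

\begin{proof}
The set $W$ of (\ref{e.W}) is finite, contains $\Cl_o$, and is disjoint from $\Cl_\infty$. For an edge $e=uv$ with $u\in W$ and $v\notin W$, let $Q(e)$ be the cell containing $v$.

We first check that $Q(e)$ is bad. Suppose that $Q(e)=Q_x$ is good. The cell containing $u$ meets $\Cl_o$ and is equal or adjacent to $Q_x$. By (\ref{e.long}), the unique long component of $B_x$ is therefore contained in $\Cl_o$, and so $\Cl_o$ meets $Q_x$. Since $v\in Q_x\setminus W$, this forces $v\in\Cl_\infty$. But then, by (\ref{e.long}) again, the long component is also contained in $\Cl_\infty$, a contradiction.

Now split $\{Q(e):e\in\partial W\}$ into connected components, and fix a path $\gamma$ from $\Cl_o$ to $\Cl_\infty$. It crosses $\partial W$ an odd number of times. Hence, for some component $\Sigma$, it crosses
\[
\Gamma:=\{e\in\partial W:Q(e)\in\Sigma\}
\]
an odd number of times. A unit square of $\Z^d$ has an even number of edges in $\partial W$. Either all or none of these edges are in $\Gamma$, because the vertices of the square lie in pairwise equal or adjacent cells. So every unit square has an even number of edges in $\Gamma$. It follows that every closed walk crosses $\Gamma$ an even number of times: the walk can be shrunk to a point by swapping consecutive perpendicular steps and erasing backtracks, and neither move changes the parity.

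Let $\gamma'$ be any path from $\Cl_o$ to $\Cl_\infty$. Complete $\gamma$ and $\gamma'$ to a closed walk by one path inside $\Cl_o$ and one inside $\Cl_\infty$. The two added paths avoid $\partial W$, so $\gamma'$ also crosses $\Gamma$ an odd number of times. In particular, it visits a cell of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.repulsion}]
Put $X:=\max\{|\Cl_o|^{1-1/d},\tau\}$ if $\Cl_o$ is finite, and $X:=0$ otherwise. It suffices to find $c_1>0$ with
\begin{equation}\label{e.tail}
\Pr_p(X\geq n)\leq e^{-c_1n}\qquad\text{for all real }n>0 .
\end{equation}

Suppose that $\Cl_o$ is finite and large. Take $\Sigma$ from Lemma~\ref{l.cut}, let $k:=|\Sigma|$, and let $V$ be the union of its cells. Every touching edge has an endpoint in $V$, so $\tau\leq 2d|V|$. Every axis-parallel ray starting in $\Cl_o$ meets $V$ as well. Otherwise we could follow it out of a cube containing $V$, and then walk to $\Cl_\infty$ outside that cube, as $d\geq 2$. Thus $|\pi_i(\Cl_o)|\leq|V|$ for each $i$, and (b) gives $|\Cl_o|^{1-1/d}\leq|V|$. Altogether,
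\begin{equation}\label{e.size}
X\leq 2dN^dk .
\end{equation}
Moreover, both halves of the first coordinate axis meet $V$. Since $\Sigma$ is connected, it contains one of the cells $Q_{(j,0,\dots,0)}$ with $0\leq j<k$.

A connected set of $k$ cells containing a given cell is the range of a walk of $2(k-1)$ steps from that cell, namely a tour of a spanning tree. So there are at most $k\,9^{dk}$ candidates for $\Sigma$ of size $k$. In each candidate, at least $k/5^d$ cells have indices in the same class modulo $5\Z^d$. Their blocks are disjoint, so they are bad independently. By (\ref{e.eps}), we can fix $N$ with $9^d\eps_N^{1/5^d}\leq 1/8$. The probability that some candidate of size $k$ consists of bad cells is then at most
\[
k\,9^{dk}\,\eps_N^{k/5^d}\leq k\,8^{-k}\leq 4^{-k}.
\]

Let $n_0:=2d(5N)^d$. If $X>n_0$, then $\Cl_o$ is finite and large, because $X\leq 2d|\Cl_o|$. Hence, by (\ref{e.size}), for $n>n_0$,
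\[
\Pr_p(X\geq n)\leq\sum_{k\geq n/(2dN^d)}4^{-k}\leq 2^{-n/(2dN^d)} .
\]
For $0<n\leq n_0$ we have $\Pr_p(X\geq n)\leq\Pr_p(|\Cl_o|<\infty)<1$. So (\ref{e.tail}) holds for $c_1$ small enough.
\end{proof}

\noindent{\it Remark.} The same proof works with $\tau$ replaced by the maximal number of edge-disjoint paths from $\Cl_o$ to $\Cl_\infty$, since this number is also at most $2d|V|$ and at most $2d|\Cl_o|$.

\section{Proof of the anchored isoperimetric inequality}\label{s.iso}

\begin{proof}[Proof of Theorem \ref{t.iso}]
Denote the event in the theorem by $\mathcal A$, and let $n:=M^{1-1/d}$. If $p=1$, then $|\partial^+S|\geq|\pi_i(S)|$ for each $i$, so by (b) the event is empty for $\alpha<1$. Assume that $p<1$, and put $\rho:=p/(1-p)$.

Given a configuration in $\mathcal A$ and a corresponding set $S$, close the edges of $F:=\partial^+S$. The cluster of $o$ becomes $\overline S$, and every edge of $F$ joins it to an infinite cluster. That cluster is a.s.~unique, as changing finitely many edges preserves null sets. The new configuration therefore belongs to
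\[
\mathcal D_F:=\bigl\{X\geq n,\ |F|\leq\alpha X,\ \text{and all edges of $F$ are touching edges}\bigr\},
\]
with $X$ as in (\ref{e.tail}). On $\mathcal D_F$ the edges of $F$ are closed, and reopening them multiplies probabilities by $\rho^{|F|}$. Summing over all finite edge sets $F$,
\[
\Pr_p(\mathcal A)\leq\sum_F\rho^{|F|}\,\Pr_p(\mathcal D_F)=\E_p\Bigl[\mathbf 1_{\{X\geq n\}}\sum_{s\leq\alpha X}\binom{\tau}{s}\rho^s\Bigr].
\]
For $0<z<1$, the inner sum is at most $z^{-\alpha X}(1+z\rho)^\tau\leq\bigl(z^{-\alpha}(1+z\rho)\bigr)^X$. Choose first $z$ and then $\alpha$ so small that $z^{-\alpha}(1+z\rho)\leq e^{c_1/2}$. By (\ref{e.tail}),
\[
\Pr_p(\mathcal A)\leq\sum_{j\geq 0}e^{c_1(n+j+1)/2}\,\Pr_p(X\geq n+j)\leq Ce^{-c_1n/2},
\]
where $C=C(d,p)$. This proves the claim for large $n$. For the remaining $n$, use $\Pr_p(\mathcal A)\leq\Pr_p(o\in\Cl_\infty)<1$ and decrease $c_2$.
\end{proof}

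\end{document}
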